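\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\NNor}{NNor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\newenvironment{Proof}[1][Proof]
  {\par\noindent\textbf{#1:} }{\hfill$\square$\par\bigskip}

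\begin{document}

\title{A Short Proof of the $\delta$--Constant Criterion for Families of
Isolated Non--Normal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Greuel's $\delta$--constant criterion for the
equinormalizability of a $1$--parametric family of isolated non--normal
singularities, in its local and its global form. The fibres may have any
dimension and need be neither reduced nor equidimensional. The
Sard--Bertini theorem for normal spaces, on which the original proof
relies, is replaced by an elementary argument with the endomorphisms of
one ideal, and no auxiliary theory of partial normalizations is needed.
We also correct the wording of the global criterion for components of
dimension one.
\end{abstract}

\renewcommand{\contentsname}{Table of Contents}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

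The purpose of this note is to simplify the proof of the numerical
criterion that decides whether normalizing the total space of a family
normalizes all of its fibres. Families with this property are called
equinormalizable.
\medskip

For reduced curves the criterion is Teissier's \cite{Te80}: the
$\delta$--invariant of the fibres has to be constant (see also
\cite{GLS07}, II.2.6). Br\"ucker and Greuel \cite{BrG90} admitted embedded
points. Normal base spaces and projective families were treated by
Chiang--Hsieh and Lipman \cite{CL06}, and Koll\'ar \cite{Ko11} went further
in the projective case. Greuel \cite{Gr17} then defined $\delta$ for an
isolated non--normal singularity (INNS) of any dimension and obtained the
theorem below. Greuel and Pfister \cite{GP21} later carried his approach
over to schemes over a principal ideal domain.
\medskip

We write $X^1$ for the union of the $1$--dimensional irreducible
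components of $X$, and $\NNor(f)$ for the set of points at which the fibre
of $f$ is not normal.

\begin{Theorem}\label{main} {\bf (Greuel)}
(cf. \cite{Gr17}, Theorems 7.17 and 7.19)
\begin{enumerate}
\item[(1)] Let $f:X\to T$ be a good representative of a flat germ
$(X,x)\to(\C,0)$ whose special fibre is an INNS of positive dimension.
The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is equinormalizable,
\item[(ii)] $\delta(X_t)$ is constant on $T$, and no fibre $X_t$,
$t\neq0$, has an isolated point.
\end{enumerate}
\item[(2)] Let $T$ be a connected $1$--dimensional complex manifold and
$f:X\to T$ a flat morphism with $\NNor(f)$ finite over $T$. The following
are equivalent:
\begin{enumerate}
\item[(i)] $f$ is equinormalizable,
\item[(ii)] $\delta(X_t\sm X^1)$ is constant on $T$, and $f$ is a local
isomorphism at every point of $X^1$.
\end{enumerate}
If $X^1$ is finite over $T$, one may write $\delta(X_t)$ for
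$\delta(X_t\sm X^1)$ in {\rm(ii)}.
\end{enumerate}
\end{Theorem}

The condition on $X^1$ in (2) says that $X^1$ avoids the other components
and that $X$ is smooth \emph{over $T$} along $X^1$. The wording in
\cite{Gr17} differs on this point and on the counting of isolated points.
Remark \ref{wording} shows that both changes are necessary.
\medskip

As in the earlier proofs, we compare the fibres of $X$ with those of its
normalization. The essential step is to show that the latter are normal
for general $t$. In \cite{Gr17} this is taken from the Sard--Bertini
theorem of Bingener and Flenner (\cite{BF93}, Theorem 2.1 (3)). Here we
prove it directly. The points in question lie on a curve $C$ which is
finite over $T$. Where $C$ is unramified, its ideal $J$ restricts to the
maximal ideal $\fm$ of the fibre, and for general $t$ every endomorphism of
$\fm$ lifts to $J$. Since the total space is normal, $J$ has only scalar
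endomorphisms. Hence so has $\fm$, and the fibre is normal by the test of
Grauert and Remmert. This argument is the same in every dimension.
\medskip

Section 1 fixes the definitions and lists the general facts that we use.
Section 2 contains the three lemmas that make up the proof, and
Theorem \ref{main} is deduced in Section 3. In Section 4 we compare the
argument with the earlier ones. No result of \cite{Gr17} or \cite{GP21} is
assumed.

\section{The $\delta$--invariant and simultaneous normalization}

In this section we recall the notions that occur in Theorem \ref{main}.
If kernel and cokernel of a homomorphism $\varphi$ of sheaves have finite
support and finite dimensional stalks, we put
\[
\ind\varphi:=\dim_\C\Coker\varphi-\dim_\C\Ker\varphi ,
\]
the dimensions being summed over all points. For a complex space $Z$ let
$Z^{>0}$ be its reduction with the isolated points removed, and let
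$\widetilde\ko_Z$ be the direct image on $Z$ of the structure sheaf of the
normalization of $Z^{>0}$. A germ $(Z,z)$ is an \textbf{INNS} if $Z$ is
normal on a punctured neighbourhood of $z$.

\begin{Definition}\rm
If only finitely many points of $Z$ are non--normal or isolated, the
\textbf{$\delta$--invariant} of $Z$ is
\[
\delta(Z):=\ind\big(\ko_Z\to\widetilde\ko_Z\big).
\]
\end{Definition}

This map has image $\ko_{Z^{>0}}$, and its kernel at $z$ is
$H^0_{\{z\}}(\ko_Z)$. So $\delta(Z)$ is the sum of the local invariants of
\cite{Gr17}, Definition 5.2. An isolated point of length $l$ contributes
$-l$. If $Z$ is reduced and has no isolated points, then $\delta(Z)\geq0$,
with equality iff $Z$ is normal.

\begin{Definition}\rm
Let $\nu:\overline X\to X$ be the normalization of the reduction of $X$.
A morphism $f:X\to T$ is \textbf{equinormalizable} if $f\circ\nu$ is flat
with normal fibres $\overline X_t$ and every map $\overline X_t\to X_t$ is
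\textbf{bimeromorphic}, that is, an isomorphism over the complement of a
nowhere dense analytic set with nowhere dense preimage.
\end{Definition}

Let $T\subset\C$ be a disc. Then $f:X\to T$ is flat iff every $f-t$ is a
non--zero divisor in the local rings of $X$. In that case $f$ is
non--constant on each irreducible component, and the isolated points of
the fibres lie on $X^1$. Besides the basic properties of normalization and
of coherent sheaves, we use the following facts.

\begin{enumerate}
\item[(A)] If $f$ is flat, then $\NNor(f)$ is analytic and $X$ is normal
outside $\NNor(f)$ (\cite{BF93}, Theorems 1.1 (2), 2.1 (2) and Lemma 4.4).
\item[(B)] If $Y$ is normal and $\dim(Y,y)\geq2$, every holomorphic
function on a punctured neighbourhood of $y$ extends to $y$
(Riemann's extension theorem, \cite{GR84}, Ch.~7, \S4).
\item[(C)] If $\kf$ is coherent on $X$ with support finite over $T$, then
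$f_*\kf$ is coherent with stalks $\bigoplus_{y\in X_t}\kf_y$
(\cite{GR84}, Ch.~3, \S1). As a coherent sheaf on a disc, $f_*\kf$ has at
each point a stalk of the form $\ko_{T,t}^{\,r}\oplus V_t$. Here
$r=\rk f_*\kf$ does not depend on $t$, and the torsion part $V_t$ is finite
dimensional and vanishes outside a discrete set.
\end{enumerate}

Discrete sets are always understood to be closed. Fact (A) is needed
already for the statement of Theorem \ref{main} (1), since it makes
$\delta(X_t)$ well defined. Namely, near $x$ the analytic set
$\NNor(f)\cup X^1$ meets $X_0$ at most in $x$. A \textbf{good
representative}, cut out by a small ball and then by a much smaller disc
$T$, therefore has $\NNor(f)\cup X^1$ finite over $T$. Moreover, all
branches of $X^1$ pass through $x$, and $X^1\sm\{x\}$ meets no component of
higher dimension.

\section{Families of isolated non--normal singularities}

Throughout this section $T\subset\C$ is a disc, $f:X\to T$ is flat, and
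\[
N:=\NNor(f)\cup X^1
\]
is finite over $T$. Let $Y$ be the union of the components of
$\overline X$ of dimension $\geq2$. We write $\nu:Y\to X$ for the induced
map, $g:=f\circ\nu$ and $Y_t:=g^{-1}(t)$, and we give $C:=\nu^{-1}(N)$ the
reduced structure.
\medskip

The space $C$ is finite over $T$, so it has dimension $\leq1$ and is
nowhere dense in $Y$. By (A),
\begin{equation}\label{iso}
\nu:Y\sm C\longrightarrow X\sm N\quad\text{is an isomorphism.}
\end{equation}
Thus $g$ is constant on no non--empty open set. The local rings of $Y$
being domains, $g$ is flat. Each fibre $Y_t$ is normal outside the finite
set $C\cap Y_t$, and it has no isolated points because $Y$ has dimension
$\geq2$ everywhere.

\begin{Lemma}\label{reduced}
Every fibre $Y_t$ is reduced.
\end{Lemma}

\begin{Proof}
Let $a\in\ko_{Y,y}$ have nilpotent class in $\ko_{Y_t,y}$. This class is
zero on a punctured neighbourhood of $y$ in $Y_t$, since $Y_t$ is normal
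there. So $a/(g-t)$ is holomorphic on a punctured neighbourhood of $y$ in
$Y$. By (B) it is holomorphic at $y$, and the class of $a$ is zero.
\end{Proof}

The next lemma takes the place of the Sard--Bertini theorem.

\begin{Lemma}\label{normal}
The fibre $Y_t$ is normal for all $t$ outside a discrete subset of $T$.
\end{Lemma}

\begin{Proof}
Let $\kj\subset\ko_Y$ be the ideal sheaf of $C$. The coherent sheaf
$\ke:=\ke xt^1_{\ko_Y}(\kj,\kj)$ is supported on $C$. For $t$ outside a
discrete set we have:
\begin{enumerate}
\item[(a)] $g-t$ is injective on $\ke$,
\item[(b)] $g|C$ is a local isomorphism at each point of $C\cap Y_t$.
\end{enumerate}
Indeed, (a) follows from (C). For (b) we discard the images of the
isolated, the singular and the ramification points of $C$, which form a
discrete set because $C$ is reduced and finite over $T$.

Fix such a $t$ and a point $y\in C\cap Y_t$. Put $A:=\ko_{Y,y}$,
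$J:=\kj_y$, $s:=g-t$, and let $\fm$ be the maximal ideal of
$R:=A/sA=\ko_{Y_t,y}$. We have to show that $R$ is normal.

By (b), $A/J=\C\{s\}$. Hence $J+sA$ is the maximal ideal of $A$ and
$J\cap sA=sJ$, which means that
\[
0\longrightarrow J\xrightarrow{\ s\ }J\longrightarrow\fm\longrightarrow0
\]
is exact. Applying $\Hom_A(J,-)$ we get the exact sequence
\[
\Hom_A(J,J)\longrightarrow\Hom_A(J,\fm)\longrightarrow
\Ext^1_A(J,J)\xrightarrow{\ s\ }\Ext^1_A(J,J).
\]
By (a) the first map is surjective, so every endomorphism of $\fm$ lifts to
$J$. An endomorphism of the non--zero ideal $J$ is multiplication by a
fraction. This fraction is integral over $A$ by the determinant trick, so
it lies in the normal domain $A$. Consequently
\begin{equation}\label{scalar}
\text{every endomorphism of $\fm$ is multiplication by an element of $R$.}
\end{equation}

The ring $R$ is reduced by Lemma \ref{reduced}, and its normalization
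$\overline R$ has $\dim_\C\overline R/R<\infty$. If $\overline R\neq R$, the
socle of $\overline R/R$ provides an $h\in\overline R\sm R$ with
$h\fm\subset R$. The functions in $h\fm$ vanish at the points lying over
$y$, so $h\fm\subset\fm$. By \eqref{scalar} there is an $r\in R$ with
$(h-r)\fm=0$. As $R$ is reduced of positive dimension, $\fm$ contains a
non--zero divisor. Therefore $h=r\in R$, a contradiction.
\end{Proof}

\begin{Lemma}\label{index}
The difference $\delta(X_t)-\delta(Y_t)$ does not depend on $t\in T$.
\end{Lemma}

\begin{Proof}
Let $u:\ko_X\to\nu_*\ko_Y$ be the natural map and
$u_t:\ko_{X_t}\to\nu_*\ko_{Y_t}$ its reduction modulo $f-t$. Since $Y_t$ is
reduced without isolated points, $\nu$ induces a finite map
$Y_t\to X_t^{>0}$. It is bimeromorphic by \eqref{iso}, so both spaces have
the same normalization. The map defining $\delta(X_t)$ thus factors as
\[
\ko_{X_t}\xrightarrow{\ u_t\ }\nu_*\ko_{Y_t}\hookrightarrow
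\nu_*\widetilde\ko_{Y_t}=\widetilde\ko_{X_t},
\]
and we obtain $\delta(X_t)-\delta(Y_t)=\ind u_t$.

The coherent sheaves $\kk:=\Ker u$ and $\km:=\Coker u$ are supported on
$N$. Since $f-t$ is injective on the source and the target of $u$, the
snake lemma yields the exact sequence
\[
0\to\kk\xrightarrow{f-t}\kk\to\Ker u_t\to
\km\xrightarrow{f-t}\km\to\Coker u_t\to0 .
\]
For $\kf$ as in (C), the index of $f-t$ on $\kf$ is $\rk f_*\kf$, because
an endomorphism of the finite dimensional space $V_t$ has index $0$. Hence
$\ind u_t=\rk f_*\km-\rk f_*\kk$ for every $t$.
\end{Proof}

\begin{Theorem}\label{jump}
The function $t\mapsto\delta(X_t)$ is upper semicontinuous on $T$. It is
constant iff all fibres $Y_t$ are normal.
\end{Theorem}

\begin{Proof}
By Lemma \ref{index}, $\delta(X_t)=c+\delta(Y_t)$ with a constant $c$. By
Lemma \ref{reduced}, $\delta(Y_t)\geq0$, with equality iff $Y_t$ is normal.
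By Lemma \ref{normal}, equality holds outside a discrete set.
\end{Proof}

\section{The $\delta$--constant criterion}

We now prove Theorem \ref{main}. The local statement will be a special
case of the global one.
\medskip

\begin{Proof}[Proof of (2)]
Suppose that $f$ is equinormalizable, and let $y\in X^1$, $t=f(y)$. Choose
a point $\bar y$ over $y$ on a $1$--dimensional component of $\overline X$.
It is an isolated point of the normal space $\overline X_t$, hence a
reduced point. An isolated point belongs to no nowhere dense set, so the
bimeromorphic map $\overline X_t\to X_t$ is an isomorphism at $\bar y$. Thus
$\ko_{X_t,y}=\C$, and the flat map $f$ is a local isomorphism at $y$.

We may therefore assume that $f$ is a local isomorphism along $X^1$, as
this follows from (i) and from (ii). Then $X^1$ is open and closed in $X$,
and $f|X^1$ is equinormalizable. If $X^1$ is finite over $T$, it is an
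unramified covering of some degree $d$ and contributes the constant $-d$ to
$\delta(X_t)$. This gives the last assertion.

After removing $X^1$ we can apply Section 2 over each coordinate disc of
$T$, with $Y=\overline X$. So $f\circ\nu$ is flat. The map
$\overline X_t\to X_t$ is bimeromorphic, since by \eqref{iso} it is an
isomorphism outside finite sets and neither space has isolated points.
Hence $f$ is equinormalizable iff all $\overline X_t$ are normal. By
Theorem \ref{jump} this holds iff $\delta(X_t)$ is locally constant, that
is, constant on the connected manifold $T$.
\end{Proof}

\begin{Proof}[Proof of (1)]
If $X^1$ is not empty, it contains $x$, and there $f$ is not a local
isomorphism because $\dim(X_0,x)\geq1$. So by (2), $f$ is equinormalizable
iff $X^1=\emptyset$ and $\delta(X_t)$ is constant. If $X^1=\emptyset$, no
fibre has an isolated point. Otherwise the finite curve $X^1$ maps onto
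$T$, and for $t\neq0$ the points of $X^1\cap X_t$ are isolated in $X_t$,
since they lie on no component of higher dimension.
\end{Proof}

\begin{Remark}\label{wording}\rm
In the arXiv version of \cite{Gr17}, Theorem 7.19, condition (ii) asks that
$\delta(X_t)$ be constant and that $X^1$ be smooth and disjoint from the
other components. Taken literally, this fails in both directions.
\begin{enumerate}
\item[(1)] The map $\C\to\C$, $z\mapsto z^2$, has a smooth source and
$\delta(X_t)=-2$ for all $t$, but it is not equinormalizable. So smoothness
has to be understood relative to $T$.
\item[(2)] The inclusion $\C\sm\{0\}\to\C$ is equinormalizable with
$\NNor(f)=\emptyset$, but $\delta(X_0)=0$ and $\delta(X_t)=-1$ for $t\neq0$.
So the points of $X^1$ must be left out, unless $X^1$ is finite over $T$.
\end{enumerate}
For $X^1=\emptyset$ the two wordings agree, and the local criterion is not
affected.
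\end{Remark}

\section{Comments}

\subsection{Relation to the earlier proofs}

The plan of comparing $\delta(X_t)$ with $\delta(Y_t)$ goes back to
Teissier. The statements of Section 2 are, in their local form, contained
in \cite{Gr17}, Propositions 7.7, 7.9, 7.13 and Theorem 7.14. The
description of $\delta$ as an index and the snake lemma computation in
Lemma \ref{index} are taken from there; see also \cite{GP21}, Section 2.
The last paragraph of the proof of Lemma \ref{normal} is the normality
criterion of Grauert and Remmert (\cite{GR84}, Ch.~6, \S5) for an isolated
point. Endomorphism rings of ideals were used by de Jong and van Straten
\cite{JS90} to study deformations of normalizations.

What we add is the use of this criterion for the ideal of $C$, together
with the lifting of endomorphisms. It removes Sard's theorem and the
Bertini theorem for normality from the proof, and it needs neither Serre's
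criterion nor any estimate of depth. Furthermore, a single map
$\ko_X\to\nu_*\ko_Y$ accounts at once for nilpotents, components of
dimension one and non--normal points. The active morphisms and moderations
of \cite{Gr17}, the intermediate families $X^{red}$ and $X^{>1}$, and the
structure results on simultaneous normalizations in Section 6 of that paper
are therefore not needed.

\subsection{The role of the base}

Characteristic $0$ enters our argument through condition (b) in
Lemma \ref{normal}, which says that a reduced curve is generically
unramified over $T$. This is exactly what fails for $y^2=x^3+t$ over an
algebraically closed field of characteristic $3$. There the total space is
smooth, every closed fibre has one cusp, and the curve of cusps is
inseparable over the $t$--line. For results in positive and mixed
characteristic we refer to \cite{GP21}. The dimension of $T$ is used in
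Lemma \ref{reduced} and in (C), and we make no claim about normal base
spaces of higher dimension (\cite{Gr17}, Conjecture 7).

\end{document}
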